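\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert #1 \rvert}
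\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\map}{map}

\title{A short proof of transfer reducibility for virtually poly-$\ZZ$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Winges derived the Farrell--Jones Conjecture for virtually poly-$\ZZ$-groups from transfer reducibility and inheritance properties.
 We give a short, direct proof of this result. It uses neither Oliver's theorem, nor sieve theory, nor any part of the verification of the Farrell--Hsiang condition.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$, a family of subgroups $\cF$ and an additive $G$-category $\cA$ determine an \emph{assembly map}
\begin{equation*}
 H^G_n(E_{\cF}G;\KK^{-\infty}_\cA) \to K_n(\cA *_G G/G),
\end{equation*}
which has a companion in $L$-theory. We say that $G$ satisfies the \emph{isomorphism conjecture with respect to $\cF$}
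if both maps are bijective in all degrees and for all coefficients.
The Farrell--Jones Conjecture \cite{FJ93} is the case where $\cF$ consists of the virtually cyclic subgroups.

For hyperbolic and ${\rm CAT}(0)$-groups, the conjecture was established through a criterion called \emph{transfer reducibility} \cite{BLR08b, BL12a, Weg12}.
Bartels, Farrell and L\"uck \cite{BFL14}, building on Quinn \cite{Qui12}, treated virtually poly-$\ZZ$-groups
with a second criterion, the Farrell--Hsiang method \cite{FH78, BL12b}.
Winges \cite{Win15} then showed that the first criterion and the inheritance properties of the conjecture suffice for these groups as well.

His argument is built on top of \cite{BFL14}. It analyses all Dress subgroups in certain finite quotients of crystallographic and special affine groups,
and it obtains transfer spaces by iterating a quantitative form of Oliver's theorem \cite{Oli75}.
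A sieve-theoretic result of Miech \cite{Mie65} keeps their dimension bounded.
The contracting maps are imported from \cite{BFL14}, where they depend on the long thin covers of \cite{BLR08a}.
Later extensions to other coefficients \cite{UW19, BKW21} are also based on Dress subgroups.

Our aim is to reach Winges' conclusion by a shorter route. We prove the following statement, whose terminology is explained in Definition \ref{def_ctr}.

\begin{theorem}\label{thm_main}
 A virtually poly-$\ZZ$-group which is not virtually cyclic is combinatorially transfer reducible with respect to the family of its subgroups of infinite index.
\end{theorem}

The transfer reducibility criterion and a single inheritance property, the Transitivity Principle, then give by induction on the Hirsch length:

\begin{corollary}[\cite{BFL14, Win15}]\label{cor_main}
 Virtually poly-$\ZZ$-groups satisfy the $K$- and $L$-theoretic Farrell--Jones Conjectures with coefficients in additive categories.
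\end{corollary}

The proof is short for three reasons.
First, transfer reducibility passes to overgroups of finite index, as in \cite[Sec.~5]{BLRR14}. This leaves only $\ZZ^2$ and certain groups $\ZZ^n \rtimes \ZZ$.
Second, our transfer space is the join of two $2$-complexes, each of which has to be acyclic only at finitely many prescribed primes.
We construct these from finite quotients whose order \emph{avoids} the prescribed primes.
Maschke's theorem then takes the place of Oliver's, and the join has dimension at most $5$ however large the quotients are.
Third, the construction requires just one identity between permutation characters, so no subgroups have to be classified.
For $\ZZ^n \rtimes \ZZ$, the identity comes from the points of prime period of the associated automorphism of the torus.

Beyond basic algebra and topology, the proof of Theorem \ref{thm_main} uses Bertrand's postulate, Kronecker's theorem on roots of unity,
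and two standard facts recalled in \S\ref{sec_complexes}. All almost equivariant maps are constructed by hand.

The article is organised as follows. In \S\ref{sec_complexes} and \S\ref{sec_criterion}, we construct transfer spaces and derive a sufficient condition for transfer reducibility.
In \S\ref{sec_overview}, the theorem and its corollary are reduced to two claims, which are proved in \S\ref{sec_z2} and \S\ref{sec_affine}.
The appendix is not needed for this. It shows that the method also yields Winges' general theorem on Dress--Farrell--Hsiang groups of bounded depth,
including the part of Oliver's theorem which that result contains.

\section{Constructing group actions on contractible complexes}\label{sec_complexes}

A \emph{$G$-simplicial complex} is a simplicial complex with a simplicial $G$-action in which the stabiliser of each simplex fixes that simplex pointwise.
A complex is \emph{finite} if it has finitely many cells; the action then factors through a finite quotient of $G$.
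For a set of primes $\Sigma$, a space is \emph{$\Sigma$-acyclic} if it has the $\FF_\ell$-homology of a point for every $\ell \in \Sigma$.

We use two standard facts about a finite group $W$.
\begin{itemize}
 \item A finite $W$-CW-complex is $W$-homotopy equivalent to a finite $W$-simplicial complex of the same dimension \cite[Prop.~A.4]{OS02}.
 \item If two $\ZZ[W]$-lattices have the same character, their reductions modulo a prime have the same composition factors \cite[\S 15.2, Thm.~32]{Ser77}.
\end{itemize}

The first lemma is the semisimple case of the cell attaching technique in \cite{Oli75}.

\begin{lemma}\label{lem_attach}
 Let $W$ be a finite group, $\Sigma$ a finite set of primes not dividing $\abs{W}$, and $k \geq 1$.
 Let $Z$ be a non-empty finite $W$-CW-complex of dimension at most $k$ with $\chi(Z^w) = 1$ for all $w \neq 1$.
 Then $Z$ can be made connected and $\Sigma$-acyclic by attaching finitely many free cells $W \times D^i$ with $i \leq k+1$.
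\end{lemma}
\begin{proof}
 Attach finitely many free cells of dimension at most $k$ to make $Z$ $(k-1)$-connected. This leaves $Z^w$ unchanged for $w \neq 1$.
 The reduced homology of $Z$ now consists of the lattice $\Lambda := H_k(Z;\ZZ)$, and $H_k(Z;\FF_\ell) = \Lambda/\ell\Lambda$.
 By the Hopf trace formula,
 \begin{equation*}
  \chi(Z^w) = 1 + (-1)^k \operatorname{tr}(w \mid \Lambda).
 \end{equation*}
 So the character of $\Lambda$ vanishes away from $1$. It is therefore the character of $\ZZ[W]^r$, where $r$ is the rank of $\Lambda^W$.
 For $\ell \in \Sigma$, the modules $\Lambda/\ell\Lambda$ and $\FF_\ell[W]^r$ thus have the same composition factors, and Maschke's theorem shows that they are isomorphic.

 By the Chinese remainder theorem, there are $z_1,\dots,z_r \in \Lambda$ which reduce to an $\FF_\ell[W]$-basis for every $\ell \in \Sigma$.
 The Hurewicz theorem allows us to represent them by maps $S^k \to Z$. Attach a cell $W \times D^{k+1}$ along each of these maps.
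 For $\ell \in \Sigma$, the boundary map $\FF_\ell[W]^r \to H_k(Z;\FF_\ell)$ of the new cells is bijective, so the result is $\Sigma$-acyclic.
\end{proof}

We have no control over the primes outside $\Sigma$. A join makes up for this;
compare the use of a self-join to remove a finiteness obstruction in \cite[App.~A]{Win15}.

\begin{lemma}\label{lem_join}
 Let $\cH$ be a family of subgroups of a group $G$, and let $k \in \NN$.
 Suppose that for every finite set of primes $\Sigma$ there is a finite, connected, $\Sigma$-acyclic $G$-CW-complex of dimension at most $k$ with stabilisers in $\cH$.
 Then there is a finite, contractible $G$-simplicial complex of dimension at most $2k+1$ with stabilisers in $\cH$.
\end{lemma}
\begin{proof}
 We may take the given complexes to be $G$-simplicial. Let $Y$ be the one for $\{2\}$. Its reduced integral homology is finite.
 Let $\Sigma$ consist of the primes dividing the order of this homology, and let $Y'$ be the complex for $\Sigma$.
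 For every prime $\ell$, one of $Y$ and $Y'$ is $\{\ell\}$-acyclic, and so
 \begin{equation*}
  \widetilde{H}_{m+1}(Y * Y';\FF_\ell) \cong \bigoplus_{i+j=m} \widetilde{H}_i(Y;\FF_\ell) \otimes \widetilde{H}_j(Y';\FF_\ell) = 0 \quad \text{for all } m.
 \end{equation*}
 Hence the finite complex $Y * Y'$ is $\ZZ$-acyclic. As a join of connected complexes it is simply connected, and therefore contractible.
 Each of its stabilisers fixes a vertex of $Y$ or $Y'$.
\end{proof}

\section{A sufficient condition for transfer reducibility}\label{sec_criterion}

Let $G$ be a group with a finite generating set $S$, and let $\cF$ be a family of subgroups.
Call $\cF$ \emph{saturated} if it contains every subgroup of $G$ in which some member of $\cF$ has finite index.

For a $G$-set $\Omega$, let $\Delta_N(\Omega)$ be the $G$-set of probability measures on $\Omega$ whose support has at most $N$ elements.
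We write $\delta_\omega$ for point masses and $\norm{\cdot}_1$ for the $\ell^1$-norm.
Points of a simplicial complex $E$ are regarded as probability measures on its vertex set $E_0$.
A map $f$ from a $G$-set to $\Delta_N(\Omega)$ or $E$ is \emph{$\epsilon$-equivariant} if
\begin{equation*}
 \norm{f(sx) - sf(x)}_1 \leq \epsilon \quad \text{for all $x$ and all $s \in S$.}
\end{equation*}
The same estimate then holds with $k\epsilon$ for elements of word length $k$. So the next definition does not depend on $S$.

\begin{definition}\label{def_ctr}
 The group $G$ is \emph{combinatorially transfer reducible with respect to $\cF$} if there is $\nu \in \NN$ with the following property.
 For each $\epsilon > 0$, there is a continuous $\epsilon$-equivariant map $X \to E$ between $G$-simplicial complexes of dimension at most $\nu$,
 where $X$ is finite and contractible and the stabilisers of $E$ lie in $\cF$.
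\end{definition}

This is the notion of \cite[Def.~3.1]{Win15}, except that we also demand a bound on $\dim X$.
From now on, we omit the word ``combinatorially''. The criterion which links this notion to the Farrell--Jones Conjecture reads as follows.

\begin{theorem}[{\cite[Thm.~1.1]{BL12a}, \cite[Thm.~1.1]{Weg12}}]\label{thm_axiom}
 If $G$ is transfer reducible with respect to a saturated family $\cF$, then $G$ satisfies the isomorphism conjecture with respect to $\cF$.
\end{theorem}

See \cite[Thm.~A]{Bar16} and \cite[Sec.~2]{Bar18} for the formulation in terms of almost equivariant maps.
As in the proof of \cite[Thm.~3.3]{Win15}, it is enough to define such maps on vertices.

\begin{definition}
 A $G$-set $P$ is \emph{$(N,\epsilon)$-good} (with respect to $\cF$) if there are a $G$-set $\Omega$ with stabilisers in $\cF$
 and an $\epsilon$-equivariant map $P \to \Delta_N(\Omega)$.
\end{definition}

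This property passes to disjoint unions, and to every $G$-set which admits a $G$-map to $P$.

\begin{lemma}\label{lem_vertices}
 Let $\cF$ be saturated. Suppose there are $d$ and $N$ such that, for every $\epsilon > 0$, some finite, contractible $G$-simplicial complex $X$
 of dimension at most $d$ has an $(N,\epsilon)$-good vertex set. Then $G$ is transfer reducible with respect to $\cF$.
\end{lemma}
\begin{proof}
 Put $N' := (d+1)N$. By convexity of the norm, an $\epsilon$-equivariant map $X_0 \to \Delta_N(\Omega)$
 extends linearly to an $\epsilon$-equivariant map $f \colon X \to \Delta_{N'}(\Omega)$.

 We subdivide the target barycentrically. Let $E$ be the complex of chains of non-empty subsets of $\Omega$ with at most $N'$ elements.
 It is a $G$-simplicial complex of dimension less than $N'$, and its stabilisers lie in $\cF$ because $\cF$ is saturated.
 Setting $\sigma_u(\mu) := \{ \omega \mid \mu(\omega) > u \}$, we obtain a $G$-map
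 \begin{equation*}
  b \colon \Delta_{N'}(\Omega) \to E, \quad \mu \mapsto \int_0^1 \abs{\sigma_u(\mu)} \cdot \delta_{\sigma_u(\mu)} \, du.
 \end{equation*}
 The set of $u$ with $\sigma_u(\mu) \neq \sigma_u(\mu')$ has measure at most $\norm{\mu - \mu'}_1$, so $b$ is $2N'$-Lipschitz.
 Thus $b \circ f$ is continuous and $2N'\epsilon$-equivariant.
\end{proof}

The second part of the next lemma is the product trick of \cite[Sec.~5]{BLRR14}.

\begin{lemma}\label{lem_inherit}
 \begin{enumerate}
  \item Let $\pi \colon G \to G'$ be surjective. If $G'$ is transfer reducible with respect to $\cF'$,
   then so is $G$ with respect to $\{ H \leq G \mid \pi(H) \in \cF' \}$.
  \item Let $\cF$ be saturated, and let $H \leq G$ have finite index. If $H$ is transfer reducible with respect to its subgroups in $\cF$,
   then so is $G$ with respect to $\cF$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 For (1), let $G$ act through $\pi$.

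 For (2), choose a set $R \ni 1$ of representatives for $H \backslash G$.
 For $r \in R$ and $s \in S$, write $rs = h_{r,s} r_s$ with $h_{r,s} \in H$ and $r_s \in R$.
 Equip $H$ with a finite generating set containing all $h_{r,s}$, and take an $\epsilon$-equivariant map $f \colon X \to E$ for $H$ as in Definition \ref{def_ctr}.
 The group $G$ acts on $\map_H(G,X) = X^R$ and on $\Omega := \map_H(G,E_0) = E_0^R$. In both cases, $(s\xi)(r) = h_{r,s}\xi(r_s)$.
 The barycentric subdivision of the product cell structure makes $X^R$ a finite, contractible $G$-simplicial complex of dimension at most $\nu\abs{R}$.
 For $\omega \in \Omega$, the group $G_\omega \cap H$ fixes $\omega(1)$, so $G_\omega \in \cF$.

 The distance between two product measures is at most the sum of the distances between their factors.
 Hence $\xi \mapsto \bigotimes_{r \in R} f(\xi(r))$ is an $\abs{R}\epsilon$-equivariant map $X^R \to \Delta_N(\Omega)$, where $N = (\nu+1)^{\abs{R}}$.
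 Now apply Lemma \ref{lem_vertices}.
\end{proof}

The following condition replaces the Farrell--Hsiang condition in our argument.

\begin{theorem}\label{thm_criterion}
 Let $\cF$ be saturated. Suppose there is $N$ such that, for every $\epsilon > 0$ and every finite set of primes $\Sigma$,
 there are finite $(N,\epsilon)$-good $G$-sets $P$, $Q$ and an integer $q \geq 1$ with the following properties:
 \begin{enumerate}
  \item $\abs{P^g} - \abs{Q^g} = q$ for all $g \in G$.
  \item $G$ acts on $P \sqcup Q$ through a finite quotient $W$, and no prime in $\Sigma$ divides $q\abs{W}$.
 \end{enumerate}
 Then $G$ is transfer reducible with respect to $\cF$.
\end{theorem}
\begin{proof}
 Fix $\epsilon$, and let $\cH$ be the family of subgroups which fix a point in some $(N,\epsilon)$-good $G$-set.
 Every $G$-set with stabilisers in $\cH$ is $(N,\epsilon)$-good.

 Given $\Sigma$, we can arrange that $q = 1$. To do so, choose $(P,Q,q)$ for $\Sigma$,
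 and then $(P',Q',q')$ for the union of $\Sigma$ and the prime divisors of $q$.
 There are integers $a,b \geq 0$ with $aq - bq' = 1$. Replace $P$ and $Q$ by $aP \sqcup bQ'$ and $aQ \sqcup bP'$, where multiples denote disjoint copies,
 and replace $W$ by the image of $G$ in $W \times W'$.

 Now the graph $Z := P \sqcup \big(Q \times (S^1 \vee S^1)\big)$ satisfies $\chi(Z^w) = \abs{P^w} - \abs{Q^w} = 1$ for all $w \in W$.
 Lemma \ref{lem_attach} enlarges it to a finite, connected, $\Sigma$-acyclic complex of dimension at most $2$.
 Only free $W$-cells have been added and $P \neq \emptyset$, so all stabilisers in $G$ belong to $\cH$.
 Lemma \ref{lem_join} yields a finite, contractible $G$-simplicial complex of dimension at most $5$ with stabilisers in $\cH$,
 and Lemma \ref{lem_vertices} applies.
\end{proof}

\section{Overview of the argument}\label{sec_overview}

We will apply Theorem \ref{thm_criterion} twice, to prove the following.

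\begin{claim}\label{claim_z2}
 The group $\ZZ^2$ is transfer reducible with respect to its cyclic subgroups.
\end{claim}

\begin{claim}\label{claim_affine}
 Let $n \geq 1$, and suppose that no eigenvalue of $M \in GL_n(\ZZ)$ is a root of unity.
 Then $\ZZ^n \rtimes_M \ZZ$ is transfer reducible with respect to its virtually abelian subgroups.
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm_main}, assuming the claims]
 The subgroups of infinite index in an infinite group form a saturated family.
 By Lemma \ref{lem_inherit}, the conclusion of the theorem holds for $G$ as soon as it holds for a quotient of a finite index subgroup of $G$.

 Since $G$ is not virtually cyclic, it has a finite index subgroup $H \rtimes \ZZ$, where $H$ is a non-trivial poly-$\ZZ$-group.
 The group $H$ surjects onto $\ZZ$, so its abelianisation modulo torsion is $\ZZ^n$ with $n \geq 1$.
 The kernel of $H \to \ZZ^n$ is characteristic, so $H \rtimes \ZZ$ surjects onto some $\Gamma = \ZZ^n \rtimes_M \ZZ$.

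 If $M^k - 1$ is singular for some $k \geq 1$, then $\ZZ^n/(M^k-1)\ZZ^n$ is infinite.
 In this case $\ZZ^n \rtimes k\ZZ$ surjects onto $\ZZ^2$, and we use Claim \ref{claim_z2}.
 Otherwise, Claim \ref{claim_affine} applies. Then $M$ has infinite order, so $\Gamma$ is not virtually abelian,
 and its virtually abelian subgroups have infinite index.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
 We use the Transitivity Principle (\cite[Thm.~A.10]{FJ93}, \cite[Sec.~2.3]{BFL14}) in the following form.
 Suppose that $G$ satisfies the isomorphism conjecture with respect to a family containing the virtually cyclic subgroups,
 and that all members of this family satisfy the Farrell--Jones Conjecture. Then so does $G$.

 For virtually cyclic $G$ there is nothing to prove. Otherwise, Theorems \ref{thm_main} and \ref{thm_axiom} give the isomorphism conjecture
 with respect to the subgroups of infinite index. These include the virtually cyclic subgroups,
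 and they are virtually poly-$\ZZ$ of smaller Hirsch length. Induction finishes the proof.
\end{proof}

\begin{remark}
 We also recover the transfer reducibility statements of \cite[\S\S 5--6]{Win15}.
 For crystallographic groups of rank at least $2$, the families used there contain all subgroups of infinite index, so Theorem \ref{thm_main} applies.
 A special affine group $G$ has a finite index subgroup $\ZZ^n \rtimes_M \ZZ$.
 If $M$ has a root of unity as an eigenvalue, then some normal subgroup $H$ of finite index in $G$ surjects onto $\ZZ^2$,
 and $G/[H,H]$ is virtually abelian of rank at least $2$. Irreducibility of $G$ excludes such quotients by definition.
 So Claim \ref{claim_affine} and Lemma \ref{lem_inherit} show that irreducible special affine groups
 are transfer reducible with respect to their virtually abelian subgroups.
 We do not verify the Dress--Farrell--Hsiang condition for these groups, since that intermediate step is no longer needed.
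\end{remark}

\section{Transfer reducibility of $\ZZ^2$}\label{sec_z2}

\begin{lemma}\label{lem_cyclic}
 Let $\phi \colon G \to \ZZ$ be a homomorphism whose kernel lies in $\cF$, and suppose that $\abs{\phi(s)} \leq c$ for all $s \in S$.
 Let $G$ act on $\ZZ/q$ by translations via $\phi$. Then $\ZZ/q$ is $(2,2c/q)$-good.
\end{lemma}
\begin{proof}
 Let $G$ act on $\Omega := \ZZ$ via $\phi$, and put $w(j) := \max\{0, 1 - \abs{j}/q\}$.
 For a residue class $x$, set $f(x) := \sum_{j \in x} w(j)\delta_j \in \Delta_2(\ZZ)$.
 The distance between $f(x+1)$ and the translate of $f(x)$ by $1$ is $\sum_{j \in x} \abs{w(j+1) - w(j)} = 2/q$.
\end{proof}

The pigeonhole argument in the next proof is that of \cite[Lem.~3.7]{BFL14}.

\begin{proof}[Proof of Claim \ref{claim_z2}]
 Let $S$ be the standard basis. Given $\epsilon$ and $\Sigma$, choose a prime $q \notin \Sigma$ with $2/\sqrt{q} \leq \epsilon$. Put
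 \begin{equation*}
  W := (\ZZ/q)^2, \qquad P := \coprod_C W/C, \qquad Q := W,
 \end{equation*}
 where $C$ runs through the $q+1$ subgroups of order $q$.
 A non-zero $w \in W$ lies in exactly one $C$, so $\abs{P^w} - \abs{Q^w} = q - 0$. For $w = 0$, the difference is $(q+1)q - q^2 = q$.

 Fix $C$. There are more than $q$ homomorphisms $\ZZ^2 \to \ZZ$ which map $S$ into $[0,\sqrt{q}]$.
 Two of them agree modulo $q$ on a generator of $C$. Their difference $\phi$ is non-zero and satisfies $\abs{\phi(s)} \leq \sqrt{q} < q$ for $s \in S$.
 So $\phi$ has cyclic kernel and induces an isomorphism $W/C \cong \ZZ/q$.
 By Lemma \ref{lem_cyclic}, $W/C$ is $(2,\epsilon)$-good. Hence so are $P$ and $Q$, and Theorem \ref{thm_criterion} applies.
\end{proof}

\section{Transfer reducibility of $\ZZ^n \rtimes \ZZ$}\label{sec_affine}

Let $M$ be as in Claim \ref{claim_affine}. Write $A := \ZZ^n$ and $\Gamma := A \rtimes \langle t \rangle$, where $tat^{-1} = Ma$.
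Let $S$ consist of $t$ and the standard basis $e_1,\dots,e_n$, and let $\cF$ be the saturated family of virtually abelian subgroups.
Put $T := \RR^n/\ZZ^n$. We use the Euclidean metric on $\RR^n$ and $T$, and the operator norm for matrices.

A real matrix $B$ which commutes with $M$ defines actions of $\Gamma$ on $\RR^n$ and $T$ by
\begin{equation*}
 at^j \cdot x := M^jx + Ba.
\end{equation*}
We denote these $\Gamma$-sets by $\RR^n(B)$ and $T(B)$.
We first show that $T(B)$ is good when $B$ is small and invertible. Then we choose $B$ so that $T(B)$ has a suitable finite invariant subset.

For $L \geq 1$, let $\Pi_L$ be the set of points in $T$ which are fixed by $M^j$ for some $1 \leq j \leq L$.
This set is $M$-invariant, and it is finite because $\det(M^j - 1) \neq 0$.
The next statement is a marker lemma, proved by the greedy argument of Krieger \cite{Kri82}.
Versions for general finite-dimensional spaces can be found in \cite{Gut15, Sza15}; on the torus, the required general position can be written down explicitly.

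\begin{lemma}\label{lem_marker}
 There is an open set $U \subset T$ such that $T \setminus \Pi_L \subset \bigcup_{\abs{j} \leq L} M^jU$,
 and such that for every $x \in T$ at most $n+1$ of any $L$ consecutive integers $j$ satisfy $M^jx \in U$.
\end{lemma}
\begin{proof}
 Choose real numbers $\theta_0,\dots,\theta_n$ such that $1,\theta_0,\dots,\theta_n$ are linearly independent over $\QQ$. The sets
 \begin{equation*}
  T_i := \{ x \in T \mid \theta_i \notin \QQ + \QQ x_1 + \dots + \QQ x_n \}, \qquad 0 \leq i \leq n,
 \end{equation*}
 are invariant under $M^{\pm 1}$. They cover $T$, since the displayed $\QQ$-vector space has dimension at most $n+1$.

 Fix $i$, and call an open set \emph{admissible} if its boundary misses $T_i$.
 Admissibility is preserved by $M^{\pm 1}$, by finite intersections, and by passing to the complement of the closure.
 Small open boxes whose corners have all coordinates in $\theta_i + \QQ$ form a countable basis of admissible sets.
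 Let $C_1, C_2, \dots$ be those boxes $C$ for which $C \cap M^jC = \emptyset$ for $1 \leq j \leq L$. They cover $T \setminus \Pi_L$.
 Define admissible sets inductively by
 \begin{equation*}
  V_k := C_k \setminus \bigcup_{l < k} \bigcup_{\abs{j} \leq L} M^j\overline{V_l},
 \end{equation*}
 and put $U_i := \bigcup_k V_k$. By construction, $U_i \cap M^jU_i = \emptyset$ for $1 \leq j \leq L$.
 If $x \in T_i \cap C_k$, then either $x \in V_k$, or $M^{-j}x \in \overline{V_l} \cap T_i \subset V_l$ for some $l < k$ and $\abs{j} \leq L$.
 So $U := U_0 \cup \dots \cup U_n$ has both properties.
\end{proof}

The following proposition is a discrete substitute for the flow space argument of \cite[Sec.~4]{BFL14}; see also \cite[Sec.~6]{Bar16}.

\begin{proposition}\label{prop_torus}
 Put $N := 4n+5$. For every $\epsilon > 0$, there is $\eta > 0$ such that $T(B)$ is $(N,\epsilon)$-good
 whenever $B$ is invertible, commutes with $M$ and satisfies $\norm{B} \leq \eta$.
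\end{proposition}
\begin{proof}
 Let $\Omega := \RR^n(B) \sqcup \ZZ$, where $\Gamma$ acts on $\ZZ = \Gamma/A$ by translations.
 As $B$ is invertible, each stabiliser either equals $A$ or meets $A$ trivially, so it is abelian.
 We will use the first summand near the points of short period and the second one elsewhere.
 Fix $L \geq 4N/\epsilon$ and write $\Pi := \Pi_L$. We begin with three functions $v$, $\beta$ and $h$ which do not depend on $B$.

 Choose $\rho > 0$ such that the open $\rho$-balls around the points of $\Pi$ are embedded and disjoint.
 On their union, define $v(y+u) := u$ for $y \in \Pi$ and $u \in \RR^n$ with $\abs{u} < \rho$.
 Let $O$ be the union of the concentric open balls of radius $\rho/(2\norm{M}) \leq \rho/2$. If $\norm{B} \leq \rho/2$, then
 \begin{equation}\label{eq_local}
  v(s \cdot x) = s \cdot v(x) \ \text{ in } \RR^n(B) \qquad \text{for all } x \in O,\ s \in S.
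 \end{equation}
 Take a continuous function $\beta_0 \colon T \to [0,1]$ which equals $1$ on $\Pi$ and vanishes outside $\bigcap_{j=0}^{L-1} M^jO$.
 Then $\beta(x) := \frac{1}{L}\sum_{j=0}^{L-1} \beta_0(M^jx)$ equals $1$ on $\Pi$, vanishes outside $O$, and satisfies $\abs{\beta(Mx) - \beta(x)} \leq 1/L$.

 Let $U$ be the set constructed in Lemma \ref{lem_marker}; it does not contain $0$. The compact set $\{ \beta \leq 1/2 \}$ misses $\Pi$.
 On this set, the continuous function $\max_{\abs{j} \leq L} \dist(M^{-j}x, T \setminus U)$ is positive, and hence bounded below by some $c > 0$.
 Put $h(x) := \min\{ 1, \dist(x, T \setminus U)/c \}$.

 With the weights $w(j) := \max\{ 0, 2 - \abs{j}/L \}$, define a measure on $\Omega$ by
 \begin{equation*}
  m(x) := \beta(x)\,\delta_{v(x)} + \sum_{j \in \ZZ} w(j)\,h(M^{-j}x)\,\delta_j,
 \end{equation*}
 where the first term is zero for $x \notin O$.
 At most $4(n+1)$ of the integers $-2L \leq j < 2L$ satisfy $h(M^{-j}x) \neq 0$, so the support of $m(x)$ has at most $N$ elements.
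 Moreover, $\norm{m(x)}_1 \geq 1/2$, because either $\beta(x) > 1/2$ or $h(M^{-j}x) = 1$ for some $\abs{j} \leq L$.

 From \eqref{eq_local}, we obtain
 \begin{align*}
  \norm{m(t \cdot x) - t\,m(x)}_1 &= \abs{\beta(Mx) - \beta(x)} + \sum_{j=-2L}^{2L-1} \abs{w(j+1) - w(j)}\,h(M^{-j}x), \\
  \norm{m(e_i \cdot x) - e_i\,m(x)}_1 &= \abs{\beta(x + Be_i) - \beta(x)} \\
   &\qquad + \sum_{\abs{j} < 2L} w(j)\,\abs{h(M^{-j}(x + Be_i)) - h(M^{-j}x)}.
 \end{align*}
 The first expression is at most $1/L + 4(n+1)/L = N/L$.
 The second involves finitely many uniformly continuous functions which are independent of $B$.
 So there is $0 < \eta \leq \rho/2$ such that it is also at most $N/L$ for all $x$ whenever $\norm{B} \leq \eta$.
 Normalising measures of mass at least $1/2$ multiplies their distance by at most $4$.
 Therefore $x \mapsto m(x)/\norm{m(x)}_1$ is an $\epsilon$-equivariant map $T(B) \to \Delta_N(\Omega)$.
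\end{proof}

For a prime $q$, let $\Phi_q(z) := 1 + z + \dots + z^{q-1}$. By the assumption on $M$, the matrix $\Phi_q(M)$ is non-singular.
Its kernel on $T$ will be our finite $\Gamma$-set.

\begin{lemma}\label{lem_growth}
 There are infinitely many primes $q$ such that $\Phi_q(M)A' \neq A'$ for every non-zero $M$-invariant subgroup $A' \leq A$.
\end{lemma}
\begin{proof}
 Take any $n+1$ consecutive primes $q_0 < \dots < q_n$. Bertrand's postulate gives $q_n \leq 2^nq_0$.
 For two distinct primes $q, q'$ among these, write $aq - bq' = 1$ with $0 \leq a,b \leq q_n$.
 An eigenvalue $\lambda$ of $M$ with $\abs{\lambda} = 1$ satisfies
 \begin{equation*}
  \abs{\lambda - 1} = \abs{\lambda^{aq} - \lambda^{bq'}} \leq q_n \big( \abs{\lambda^q - 1} + \abs{\lambda^{q'} - 1} \big).
 \end{equation*}
 Dividing by $\abs{\lambda - 1}$, we see that $\abs{\Phi_{q_i}(\lambda)} < 1/(2q_n)$ for at most one $i$. There are at most $n$ eigenvalues.
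 Hence infinitely many primes $q$ satisfy $\abs{\Phi_q(\lambda)} \geq 1/(2^{n+1}q)$ for all eigenvalues on the unit circle.
 For large $q$, this bound also holds for the other eigenvalues, and $\abs{\Phi_q(\lambda)}$ grows exponentially in $q$ if $\abs{\lambda} > 1$.

 The index $[A' : \Phi_q(M)A']$ is the product of the $\abs{\Phi_q(\lambda)}$ over the eigenvalues of $M|_{A'}$.
 Kronecker's theorem says that if all roots of a monic integer polynomial satisfy $0 < \abs{\lambda} \leq 1$, then they are roots of unity.
 So $M|_{A'}$ has an eigenvalue with $\abs{\lambda} > 1$.
 Along the primes found above, the index thus tends to infinity, uniformly in $A'$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim_affine}]
 We verify the hypotheses of Theorem \ref{thm_criterion} with $N = 4n+5$. Given $\epsilon$ and $\Sigma$, take $\eta$ from Proposition \ref{prop_torus}.
 The matrix ring $\ZZ[M]$ is a lattice in the vector space $\RR[M]$, so the quotient $\RR[M]/\ZZ[M]$ is compact.
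 Choose a prime $q$ as in Lemma \ref{lem_growth} which is so large that
 \begin{itemize}
  \item among any $q$ points of $\RR[M]/\ZZ[M]$, two have distance less than $\eta$, and
  \item $q$ exceeds $2/\epsilon$, $\abs{\det(1-M)}$ and $\ell^n$ for all $\ell \in \Sigma$.
 \end{itemize}
 Put $R := \ZZ[M]/(\Phi_q(M))$. In this ring, $M^q = 1$, and
 \begin{equation}\label{eq_unit}
  M^j - 1 \text{ is a unit of } R \text{ whenever } q \nmid j.
 \end{equation}
 Indeed, $M = 1$ holds in $R/(M^j - 1)$. So $q = \Phi_q(1)$ vanishes there, and so does $\det(1-M)$ by the Cayley--Hamilton theorem.
 These integers are coprime, so $R/(M^j-1) = 0$.

 \emph{The matrix $B$.} Apply the first condition on $q$ to the elements $M^j\Phi_q(M)^{-1} \in \RR[M]$, $0 \leq j < q$.
 We find $0 \leq i < j < q$ and $C \in \ZZ[M]$ such that
 \begin{equation*}
  B := (M^j - M^i)\Phi_q(M)^{-1} - C
 \end{equation*}
 has norm at most $\eta$. Clearly, $B$ commutes with $M$.
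 The matrix $D := \Phi_q(M)B$ lies in $\ZZ[M]$ and represents a unit of $R$ by \eqref{eq_unit}.
 Let $A' := A \cap \ker D$. On the $R$-module $A'/\Phi_q(M)A'$, the matrix $D$ acts both invertibly and as zero.
 So this module vanishes, and Lemma \ref{lem_growth} gives $A' = 0$.
 Thus $D$ and $B$ are non-singular, and $T(B)$ is $(N,\epsilon)$-good.

 \emph{The finite $\Gamma$-sets.} Let $K$ be the kernel of $\Phi_q(M) \colon T \to T$. It is a finite $R$-module.
 Since $D$ is integral, $K$ contains the image of $BA$. So $K$ is a $\Gamma$-invariant subset of $T(B)$, and hence $(N,\epsilon)$-good.
 By Lemma \ref{lem_cyclic}, so is $\ZZ/q$ with the action through $\Gamma/A = \ZZ$. We obtain $(N,\epsilon)$-good $\Gamma$-sets
 \begin{equation*}
  P := \underbrace{K \sqcup \dots \sqcup K}_{q \text{ copies}} \sqcup\; \ZZ/q, \qquad Q := K \times \ZZ/q.
 \end{equation*}
 Let $g = at^k$. If $q \nmid k$, then $g$ has no fixed point in $\ZZ/q$ and, by \eqref{eq_unit}, exactly one in $K$.
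 If $q \mid k$, then $g$ fixes all of $\ZZ/q$. In both cases, $\abs{P^g} - \abs{Q^g} = q$.

 \emph{The primes.} The action on $P \sqcup Q$ factors through a homomorphism $\Gamma \to K \rtimes_M \ZZ/q$. Let $p$ be a prime dividing $\abs{K}$.
 The elements of order $p$ in $K \subset T$ form a non-empty set with fewer than $p^n$ elements.
 By \eqref{eq_unit}, $M$ permutes them in cycles of length $q$. Hence $p^n > q$.
 So no prime in $\Sigma$ divides $q\abs{K}$, and Theorem \ref{thm_criterion} applies.
\end{proof}

This completes the proofs of Theorem \ref{thm_main} and Corollary \ref{cor_main}.

\appendix
\section{On Dress--Farrell--Hsiang groups of bounded depth}\label{sec_appendix}

A finite group is \emph{cyclic mod $p$} if it has a normal $p$-subgroup with cyclic quotient.
It is a \emph{Dress group} if it has a normal subgroup of prime power index which is cyclic mod some prime.
Both classes are closed under taking subgroups.
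The \emph{depth} $d(F)$ of a finite group $F$ is the largest number of members in a chain of subgroups.

\begin{theorem}[{\cite[Thm.~3.3]{Win15}}]\label{thm_dfh}
 Let $G$ be generated by a finite set $S$, and let $\cF$ be any family of subgroups.
 Suppose there are $N$ and $d$ such that every $\epsilon > 0$ admits an epimorphism $\pi \colon G \to F$ onto a finite group of depth at most $d$ with the following property.
 For each preimage $H$ of a Dress subgroup of $F$, there are an $H$-simplicial complex $E_H$ of dimension at most $N$ with stabilisers in $\cF$,
 and an $H$-map $f_H \colon G \to E_H$ with $\norm{f_H(gs) - f_H(g)}_1 \leq \epsilon$ for all $g \in G$ and $s \in S$.

 Then $G$ is transfer reducible with respect to $\cF$.
\end{theorem}

We deduce this from the following form of Oliver's theorem \cite{Oli75}.
The dimension bound is linear in the depth, whereas the one in \cite[Cor.~2.10]{Win15} is superexponential.

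\begin{theorem}\label{thm_oliver}
 For every finite group $F$, there is a finite, contractible $F$-simplicial complex of dimension at most $2d(F)+3$ whose stabilisers are Dress groups.
\end{theorem}

The induction over $p$-subgroups and the projectivity argument below are Oliver's.
We start from a complex which already has Dress stabilisers, so nothing has to be iterated, and Lemma \ref{lem_join} removes the need for projective class groups.

\begin{lemma}\label{lem_attach2}
 Lemma \ref{lem_attach} remains true if $\Sigma$ contains prime divisors of $\abs{W}$,
 provided that $Z^R$ is $\{\ell\}$-acyclic for every $\ell \in \Sigma$ and every non-trivial $\ell$-subgroup $R \leq W$.
\end{lemma}
\begin{proof}
 Only the use of Maschke's theorem has to be replaced.
 Projective $\FF_\ell[W]$-modules with the same composition factors are isomorphic \cite[\S 16.1, Cor.~2 to Thm.~35]{Ser77}.
 So it suffices to show that $H_k(Z;\FF_\ell)$ is projective when $Z$ is $(k-1)$-connected and $\ell \in \Sigma$ divides $\abs{W}$.
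 This can be checked over a Sylow $\ell$-subgroup $W_\ell$.

 Let $Z'$ be the union of the $Z^R$ with $1 \neq R \leq W_\ell$.
 These subcomplexes are $\{\ell\}$-acyclic and closed under intersections, so $Z'$ is $\{\ell\}$-acyclic by Mayer--Vietoris. Therefore
 \begin{equation*}
  0 \to H_k(Z;\FF_\ell) \to C_k(Z,Z';\FF_\ell) \to \dots \to C_0(Z,Z';\FF_\ell) \to 0
 \end{equation*}
 is exact. The chain modules are free over $\FF_\ell[W_\ell]$, so the sequence splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_oliver}]
 Let $\cC$ be the set of subgroups of $F$ which are cyclic mod some prime.

 \emph{Step 1: Euler characteristics.} This step is the classical argument of Banaschewski and Dress \cite{Ban63, Dre69}.
 Let $I$ be the set of functions $H \mapsto \abs{P^H} - \abs{Q^H}$ on $\cC$, where $P$ and $Q$ are finite $F$-sets with Dress stabilisers.
 It is closed under differences and products. We claim that $1 \in I$.

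 Given $H \in \cC$ and a prime $q$, let $K$ be the smallest normal subgroup of $q$-power index in $H$,
 and let $D/K$ be a Sylow $q$-subgroup of $N_F(K)/K$. Then $D$ is a Dress group.
 Since $K$ has no non-trivial $q$-group as a quotient, the only conjugate of $K$ in $D$ is $K$ itself.
 The $q$-group $H/K$ acts on $(F/D)^K$, so
 \begin{equation*}
  \abs{(F/D)^H} \equiv \abs{(F/D)^K} = [N_F(K) : D] \not\equiv 0 \pmod q.
 \end{equation*}
 As $q$ was arbitrary, some $u_H \in I$ has $u_H(H) = 1$. Expanding $\prod_{H \in \cC} (1 - u_H) = 0$ proves the claim.
 For the corresponding sets $P$ and $Q$, the graph $Y := P \sqcup (Q \times (S^1 \vee S^1))$ has Dress stabilisers, and
 \begin{equation}\label{eq_euler}
  \chi(Y^H) = 1 \quad \text{for all } H \in \cC.
 \end{equation}

 \emph{Step 2: Subgroups of prime power order.} For a non-trivial $p$-subgroup $R$,
 let $k(R) \leq d(F) - 1$ be the largest number of members in a chain of $p$-subgroups whose smallest member is $R$.
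 We run through the conjugacy classes of all such $R$, for all primes $p$, by decreasing order.
 For each class, we make $Y^R$ $\{p\}$-acyclic by attaching cells $F/R \times D^i$ with $i \leq k(R)+1$, while preserving \eqref{eq_euler}.
 Such cells do not affect the fixed sets treated earlier.

 When we reach $R$, put $W := N_F(R)/R$ and $Z := Y^R$.
 The cells attached so far which meet $Z$ have stabilisers $R' \supsetneq R$ that are $p$-groups, so $\dim Z \leq k(R)$.
 By \eqref{eq_euler}, $\chi(Z^w) = 1$ for all $w \in W$. The fixed sets of non-trivial $p$-subgroups of $W$ are $\{p\}$-acyclic by induction.
 So Lemma \ref{lem_attach2} makes $Z$ $\{p\}$-acyclic by attaching $n_i$ cells $W \times D^i$ for each $i \leq k(R)+1$.
 Attach cells $F/R \times D^i$ to $Y$ along the same maps. As $(F/R)^R = W$, this has the same effect on $Y^R$.
 Since $\chi(Z) = 1$ both before and after, $\sum_i (-1)^i n_i = 0$. Hence \eqref{eq_euler} is preserved.

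 \emph{Step 3: The trivial subgroup.} Now $\dim Y \leq d(F)$, and Lemma \ref{lem_attach2} applies to the $F$-complex $Y$ for every finite set of primes $\Sigma$.
 It yields connected, $\Sigma$-acyclic complexes of dimension at most $d(F)+1$ with Dress stabilisers. Lemma \ref{lem_join} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dfh}]
 Given $\epsilon$, let $G$ act through $\pi$ on the barycentric subdivision $X$ of the complex from Theorem \ref{thm_oliver}.
 Put $e := 2d+3$. For $0 \leq i \leq e$, let $P_i \subset X_0$ be the $G$-set of barycentres of $i$-simplices.
 As in \cite{Win15}, each orbit $G/H \subset P_i$ carries the map
 \begin{equation*}
  G/H \to G \times_H E_H, \quad gH \mapsto [g, f_H(g^{-1})].
 \end{equation*}
 It is well-defined because $f_H$ is an $H$-map, and $\epsilon$-equivariant because $\norm{f_H(g^{-1}s^{-1}) - f_H(g^{-1})}_1 \leq \epsilon$.
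 Let $f_i \colon P_i \to E^{(i)}$ be the disjoint union of these maps.
 The join $E := E^{(0)} * \dots * E^{(e)}$ has dimension less than $(e+1)(N+1)$ and stabilisers in $\cF$.
 A simplex of $X$ has at most one vertex $x_i$ in each $P_i$.
 Hence $\sum_i \lambda_i x_i \mapsto \sum_i \lambda_i f_i(x_i)$ defines a continuous map $X \to E$, and it is $\epsilon$-equivariant by convexity of the norm.
\end{proof}

\end{document}
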